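\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{EG}[Thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cd}{{\mathrm{cd}}}
\newcommand{\Res}{{\mathrm{Res}}}
\newcommand{\Spec}{{\mathrm{Spec}}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[Failure of the closed image theorem]{Failure of the closed image theorem over henselian local domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Greenberg's closed image theorem does not extend to fraction fields of henselian local domains of higher dimension. Over fields such as $\CC((x_1,\dots,x_m))$ with $m\geq 2$, every diophantine set is in fact the image of the set of rational points of a projective variety.
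\end{abstract}

\maketitle

\section{Introduction}

This paper decides whether a limit of projective varieties with rational points must have a rational point, when the ground field is a field of power series in several variables.

Let $R$ be an excellent henselian local domain of dimension $m\geq 1$, with maximal ideal $\fm$, residue field $k$ and fraction field $K$. The nonzero ideals of $R$ form a basis of neighborhoods of $0$ for a field topology on $K$, the {\it $R$-adic topology}. It induces a topology on the rational points of every $K$-scheme of finite type. Consider the following closed image property:
\begin{equation}\tag{CI}
f(X(K))\ \text{is closed in}\ S(K)\ \text{for every projective morphism}\ f:X\to S.
\end{equation}
Here $X$ and $S$ are of finite type over $K$. For the universal hypersurface, (CI) says that a small perturbation of an anisotropic form is anisotropic.

When $m=1$, the property follows from Greenberg's approximation theorem \cite{Gr}. Moret-Bailly \cite{MB2} extended it to all henselian valued fields whose completion is a separable extension. When $m\geq 2$, much of the one-dimensional theory is known to survive:

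$(i)$ the strong approximation theorem holds for equations with unknowns in $R$, by work of Artin, Pfister and Popescu \cite{Ar, PP, Pop1};

$(ii)$ the field $K$ is large \cite{Pop}, and \'etale morphisms are open on $K$-points \cite{JWY};

$(iii)$ if $R=k[[x_1,\dots,x_m]]$ with $k$ infinite, then modulo any given nonzero ideal, and after a linear change of coordinates, every element of $R$ is a polynomial in $x_m$, by Weierstrass division.

One is therefore led to ask whether (CI) survives as well. The question is tied to an old problem. For $k$ algebraically closed, (CI) and $(iii)$ would allow us to replace an anisotropic form over $k((x_1,\dots,x_m))$ by one over $k((x_1,\dots,x_{m-1}))(x_m)$. The theorems of Lang and Nagata \cite{La, Na} would then show by induction that $k((x_1,\dots,x_m))$ is a $C_m$ field. This is how Greenberg treats one variable. In several variables the reduction works for diagonal forms; see \cite{CDLR} and \cite{Hu}.

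We answer the question in the negative. Suppose that $m=2$, or that $m\geq 3$ and $k$ satisfies a mild finiteness condition, which holds for instance if $k$ is algebraically closed, real closed, or finitely generated. We construct a projective morphism $f:X\to\PP^1_K$ with
$$f(X(K))=\PP^1(K)\setminus\{\infty\}.$$
It follows that projectivity puts no restriction at all on the image of the set of rational points. It also follows that there is an anisotropic form over $R$ which is congruent to an isotropic form modulo every nonzero ideal. These results rule out the argument just described, but they do not decide the $C_m$ problem itself.

The closest earlier result that we know is due to Poonen \cite{Po}. Over a global field of characteristic different from $2$, he realizes the rational points of an open subset of a projective variety as the image of the rational points of a projective variety. His proof rests on the arithmetic of Ch\^atelet surfaces. Ours is different and uses no local-global principle.

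Call a subset of $K$ {\it confined} if it lies in the set of values of a rational function on a smooth projective rational variety, regular at all rational points. We have to show that $K$ itself is confined. There are three steps:
\begin{itemize}
\item The ring $R$ is confined, because it is henselian.
\item Each localization $R[1/t]$ is confined. This uses two Pell equations, and it is here that we need $m\geq 2$.
\item The remaining denominators are reached by means of quadratic forms which are anisotropic over $K$, but have zeros over the other residue fields of $R[1/t]$.
\end{itemize}
Each step adapts a device from diophantine definability. The first is a variant of J. Robinson's definition of the $p$-adic integers. Polynomial solutions of Pell equations were exploited by Denef \cite{De}, and good approximations to square roots in two variables appear in the counterexamples of Spivakovsky \cite{Sp} and Rond \cite{Ro}. Equations which are insoluble, but soluble modulo every nonzero ideal, are the usual way to express non-vanishing in a ring; see \cite{MB1}.

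The paper is laid out as follows. Section 2 recalls the facts on quadratic forms that we use. Confined sets are introduced in Section 3, where the first two steps are carried out. Section 4 contains the main result, Theorem \ref{main}. In Section 5 we draw the consequences for projective families, for forms, and for decision problems.

\section{Preliminaries}

A form over a field is {\it isotropic} if it has a nontrivial zero, and {\it anisotropic} otherwise. A zero is {\it nonsingular} if some partial derivative does not vanish at it. Discrete valuations have value group $\ZZ$. The residue field at a prime ideal $\fp$ is denoted by $k(\fp)$.

\subsection{Henselian local domains}\label{setup}
Unless stated otherwise, $R$ is an excellent henselian local domain of dimension $m\geq 2$, and $\fm,k,K$ are as in the introduction. The integral closure of $R$ in a finite extension of $K$ is finite over $R$. It is therefore again an excellent henselian local domain of dimension $m$, with residue field finite over $k$.

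\begin{Lemma}\label{twovals}
Assume that $R$ is normal, and let $0\neq t\in R$. There are discrete valuations $\nu_1,\nu_2$ of $K$ and elements $b_1,b_2\in\fm$ such that
$$\nu_1(t)=0,\qquad \nu_i(b_j)=\delta_{ij}.$$
\end{Lemma}

\begin{proof}
Since $m\geq 2$, the ring $R$ has infinitely many primes of height one, and only finitely many contain $t$. Choose two distinct ones $\fp_1,\fp_2$ with $t\notin\fp_1$, and let $\nu_1,\nu_2$ be their valuations. The localization of $R$ at the complement of $\fp_1\cup\fp_2$ is a semilocal Dedekind domain, hence principal. Take for $b_1,b_2$ generators of its two maximal ideals which lie in $R$.
\end{proof}

\subsection{Quadratic forms}
For an element $f$ of a field $L$ we put
$$q_f(u,v)=u^2+uv-fv^2.$$

\begin{Lemma}\label{aniso}
If $\nu(f)=-1$ for some discrete valuation $\nu$ of $L$, then $q_f$ is anisotropic.
\end{Lemma}

\begin{proof}
A nontrivial zero has $v\neq 0$, and gives $z\in L$ with $z^2+z=f$. Then $\nu(z)<0$, so $\nu(f)=2\nu(z)$ is even.
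\end{proof}

By a {\it Pfister form} we mean a quadratic form obtained from some $q_f$ with $1+4f\neq 0$ by finitely many operations
$$q\longmapsto q\perp(-a)q,\qquad a\in L^*.$$
These are the usual quadratic Pfister forms, in any characteristic. Their polar bilinear forms are nondegenerate. Every anisotropic $q_f$ is a Pfister form, since $q_f$ is the square of a linear form when $1+4f=0$.

\subsection{A finiteness condition}
When $m\geq 3$ we will impose the following condition on the residue field:
\begin{equation}\label{finite}
\begin{cases}
\cd_2(k(\sqrt{-1}))<\infty & \text{if } \mathrm{char}(k)\neq 2,\\
[k:k^2]<\infty & \text{if } \mathrm{char}(k)=2.
\end{cases}
\end{equation}
It holds if $k$ is finitely generated over a prime field, or over an algebraically closed, real closed or $p$-adic field. It enters only through the next proposition, which is a combination of known theorems.

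\begin{Prop}\label{pfister}
If \eqref{finite} holds, then there is a finite separable extension $K'$ of $K$ over which anisotropic Pfister forms have bounded dimension.
\end{Prop}

\begin{proof}
Let first $L$ be a field of characteristic different from $2$, and let $n>\cd_2(L)$. By Voevodsky's theorem \cite{Vo},
$$K_n^M(L)/2\cong H^n(L,\ZZ/2)=0.$$
This group surjects onto $I^n/I^{n+1}$, where $I$ is the fundamental ideal of the Witt ring of $L$. Thus every Pfister form of dimension $2^n$ lies in $I^{n+1}$. A nonzero anisotropic form in $I^{n+1}$ has dimension at least $2^{n+1}$ by \cite{AP}, so every such Pfister form is isotropic. When $\mathrm{char}(K)\neq 2$, it therefore suffices to find $K'$ with $\cd_2(K')<\infty$.

Suppose that $\mathrm{char}(k)\neq 2$. Put $K'=K(\sqrt{-1})$, and let $R'$ be the integral closure of $R$ in $K'$. Its residue field $k'$ is finite over $k(\sqrt{-1})$, so $\cd_2(k')<\infty$. The fraction field $K''$ of the strict henselization of $R'$ is Galois over $K'$, and its Galois group is the absolute Galois group of $k'$. By a theorem of Gabber \cite[Exp.~XVIII$_{\mathrm A}$]{ILO}, the fraction field of an excellent strictly henselian local domain in which $2$ is invertible has finite $2$-cohomological dimension. Hence
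$$\cd_2(K')\leq\cd_2(K'')+\cd_2(k')<\infty.$$

Suppose that $\mathrm{char}(k)=2$, and put $K'=K$. Gabber and Orgogozo \cite{GO} prove that $\dim_2(K)=m+\dim_2(k)$, where $\dim_2$ is Kato's $2$-dimension. For a field $L$ of characteristic zero, $\dim_2(L)=\cd_2(L)$. For $L$ of characteristic $2$, it is finite exactly when $[L:L^2]$ is finite. This settles the case $\mathrm{char}(K)=0$, and gives $[K:K^2]<\infty$ if $\mathrm{char}(K)=2$. In the latter case, note that a Pfister form of dimension $2^n$ has a diagonal subform of dimension $2^{n-1}$. If it is anisotropic, the coefficients of this subform are linearly independent over $K^2$, so $2^{n-1}\leq[K:K^2]$.
\end{proof}

\section{Confined sets}

\subsection{Definition and formal properties}
In this subsection $K$ may be any field.

\begin{Def}\label{confined}
A subset $B\subset K$ is {\em confined} if there are a smooth projective $K$-rational variety $Y$ and a rational function $\varphi\in K(Y)$ such that
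\begin{itemize}
\item $\varphi$ is regular at every point of $Y(K)$,
\item $B\subset\varphi(Y(K))$.
\end{itemize}
\end{Def}

\begin{EG}\label{basic}
Let $q$ be an anisotropic quadratic form in $n$ variables over $K$. The functions $w_iw_j/q(w)$ on $\PP^{n-1}$ are regular at all rational points. In particular, the sets
$$E_j(q)=\{w_j^2/q(w)\ :\ 0\neq w\in K^n\},\qquad j=1,\dots,n,$$
are confined.
\end{EG}

For $B,B'\subset K$, we write $B+B'$ and $B\cdot B'$ for the sets of elements $b+b'$ and $bb'$, with $b\in B$ and $b'\in B'$.

\begin{Lemma}\label{operations}
If $B$ and $B'$ are confined, then so are $B+B'$ and $B\cdot B'$.
\end{Lemma}

\begin{proof}
Take the sum and the product of the two functions on the product of the two varieties.
\end{proof}

\begin{Lemma}\label{descent}
Let $K'/K$ be a finite separable extension. If $K'$ is a confined subset of the field $K'$, then $K$ is a confined subset of the field $K$.
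\end{Lemma}

\begin{proof}
Let $(Y',\varphi')$ be as in Definition \ref{confined} for $K'$, and let $U'\subset Y'$ be the open set on which $\varphi'$ is regular. The Weil restriction $Y=\Res_{K'/K}Y'$ is smooth, projective and $K$-rational. Its open subset $\Res_{K'/K}U'$ contains $Y(K)$, because $U'(K')=Y'(K')$. The composition
$$\Res_{K'/K}U'\lra\Res_{K'/K}\Aff^1\stackrel{\mathrm{Tr}}\lra\Aff^1$$
takes on $Y(K)$ every value in $\mathrm{Tr}(K')=K$.
\end{proof}

\subsection{Localizations of $R$}\label{loc}
We return to the setting of \S\ref{setup}, and assume in this subsection that $R$ is normal.

\begin{Prop}\label{localization}
For every nonzero $t\in R$, the ring $R[1/t]$ is confined.
\end{Prop}

The proof needs two lemmas.

\begin{Lemma}\label{ring}
The ring $R$ is confined.
\end{Lemma}

\begin{proof}
By Lemma \ref{twovals}, some $b\in\fm$ has value $1$ for a discrete valuation of $K$. The form $u^2-bv^2$ is then anisotropic. Let $r\in R$. The polynomial $rbv^2+v-r$ reduces to $v-r$ modulo $\fm$, so it has a root $v\in R$ by Hensel's lemma. For this root we have $r=v/(1-bv^2)$. Hence $r$ is a value of the function $uv/(u^2-bv^2)$ on $\PP^1(K)$.
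\end{proof}

\begin{Lemma}\label{pell}
Let $a,b\in R$ be nonzero, and assume that $q_{a/b}$ is anisotropic over $K$. Then
$$(b^2/a)^n\in R\cdot E_2(q_{a/b})+R\qquad\text{for all }n\geq 0.$$
In particular, the powers of $b^2/a$ form a confined set.
\end{Lemma}

\begin{proof}
We may assume that $n\geq 1$. Let $F$ be an indeterminate. In the ring $\ZZ[F][\theta]/(\theta^2+\theta-F)$, write
$$\theta^n=U_n-V_n\theta,\qquad U_n,V_n\in\ZZ[F].$$
The element $\theta$ has trace $-1$ and norm $-F$. Taking norms gives
\begin{equation}\label{norm}
U_n^2+U_nV_n-FV_n^2=(-F)^n.
\end{equation}
We have $V_0=0$, $V_1=-1$, and $V_{n+1}=FV_{n-1}-V_n$. By induction,
$$V_n(0)=(-1)^n,\qquad \deg V_n\leq (n-1)/2\qquad (n\geq 1).$$
Therefore
$$T_n(G):=G^nV_n(1/G)^2$$
is a monic polynomial of degree $n$ in $\ZZ[G]$.

Put $f=a/b$ and $g=b/a$. By \eqref{norm}, the vector $(U_n(f),V_n(f))$ is nonzero and
$$(-1)^nT_n(g)=\frac{V_n(f)^2}{q_f(U_n(f),V_n(f))}\in E_2(q_f).$$
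Division by the monic polynomial $T_n$ gives
$$G^{2n}=S_n(G)T_n(G)+S'_n(G)$$
in $\ZZ[G]$, with $\deg S_n=n$ and $\deg S'_n<n$. Substitute $G=g$ and multiply by $a^n$:
$$(b^2/a)^n=\big(a^nS_n(g)\big)\,T_n(g)+a^nS'_n(g).$$
Both $a^nS_n(g)$ and $a^nS'_n(g)$ belong to $R$, which proves the first assertion. The second follows from Lemmas \ref{operations} and \ref{ring}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{localization}]
Choose $\nu_1,\nu_2,b_1,b_2$ for $t$ as in Lemma \ref{twovals}. Then
$$\nu_1(tb_2^2/b_1)=-1,\qquad \nu_2(b_1^2/b_2)=-1.$$
By Lemma \ref{aniso}, we may apply Lemma \ref{pell} to the pairs $(a,b)=(tb_2^2,b_1)$ and $(a,b)=(b_1^2,b_2)$. The identity
$$\frac{r}{t^n}=r\cdot\left(\frac{b_1^2}{tb_2^2}\right)^{n}\cdot\left(\frac{b_2^2}{b_1^2}\right)^{n}$$
now shows that $R[1/t]$ is contained in a product of three confined sets.
\end{proof}

\section{The fraction field is confined}

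\subsection{The main theorem}

\begin{Thm}\label{main}
Let $R$ be an excellent henselian local domain of dimension $m\geq 2$, with fraction field $K$ and residue field $k$. If $m\geq 3$, assume that $k$ satisfies \eqref{finite}. Then there are a smooth projective $K$-rational variety $Y$ and a rational function $\varphi$ on $Y$, regular at every rational point, such that
$$\varphi(Y(K))=K.$$
\end{Thm}

We first give a criterion for passing from a ring to its fraction field, and then check it for a suitable localization of $R$.

\subsection{From a ring to its fraction field}

\begin{Prop}\label{criterion}
Let $A$ be a noetherian domain of finite Krull dimension, with fraction field $K$. Let $q_1,\dots,q_s$ be quadratic forms with coefficients in $A$. Assume that
\begin{enumerate}
\item $A$ is a confined subset of $K$;
\item each $q_i$ is anisotropic over $K$;
\item for every nonzero prime $\fp$ of $A$, some $q_i$ has a nonsingular zero over $k(\fp)$.
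\end{enumerate}
Then $K$ is confined.
\end{Prop}

\begin{proof}
Let $n_i$ be the number of variables of $q_i$. Define subsets of $K$ by
$$B_1=A,\qquad B_{h+1}=B_h+\sum_{i=1}^s\sum_{j=1}^{n_i}A\cdot E_j(q_i)\cdot B_h .$$
They are confined by Lemma \ref{operations}, and $B_h\subset B_{h+1}$. We agree that the unit ideal has infinite height.

\medskip

{\it Claim}: For every $h\geq 1$ and every nonzero $g\in A$, there is an ideal $\fa\subset A$ of height at least $h$ such that $g\in\fa$ and $g^{-1}\fa\subset B_h$.

\medskip

For $h=\dim A+1$ the ideal $\fa$ must be $A$. Since $B_h$ does not depend on $g$, the Claim gives $B_h=K$, and the proposition follows.

We prove the Claim by induction on $h$. For $h=1$ take $\fa=gA$. Suppose that $\fa$ has the required properties for $h$. We may assume that $\fa\neq A$. Let $\fp_1,\dots,\fp_N$ be the primes minimal over $\fa$. They are nonzero, since they contain $g$.

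For each $l$, choose an index $i(l)$ such that $q_{i(l)}$ has a nonsingular zero over $k(\fp_l)$. By Hensel's lemma this zero lifts to the artinian local ring $A_{\fp_l}/\fa A_{\fp_l}$. Represent it by a vector over $A_{\fp_l}$, and multiply by a suitable element of $A\setminus\fp_l$. We obtain a vector $z_l$ with entries in $A$ such that
$$q_{i(l)}(z_l)\in\fa,\qquad z_l\not\equiv 0\pmod{\fp_l}.$$

Choose $e_l\in A\setminus\fp_l$ lying in $\fp_{l'}$ for all $l'\neq l$. For $l\neq l'$, the product $e_le_{l'}$ lies in the radical of $\fa$. After raising all the $e_l$ to a large power, we may assume that $e_le_{l'}\in\fa$. Put
$$w^{(i)}=\sum_{l\,:\,i(l)=i}e_lz_l\in A^{n_i},\qquad i=1,\dots,s.$$
In the expansion of $q_i(w^{(i)})$, both the terms $e_l^2q_i(z_l)$ and the cross terms lie in $\fa$. Thus $q_i(w^{(i)})\in\fa$. Moreover,
$$w^{(i(l))}\equiv e_lz_l\not\equiv 0\pmod{\fp_l}.$$

Let $\fa'$ be the ideal generated by $\fa$ and the squares $(w^{(i)}_j)^2$ of all the coordinates of these vectors. It is contained in none of the $\fp_l$. Every prime containing $\fa'$ therefore strictly contains some $\fp_l$, so $\fa'$ has height at least $h+1$. If $w^{(i)}\neq 0$, then $q_i(w^{(i)})\neq 0$ by anisotropy, and
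$$\frac{(w_j^{(i)})^2}{g}=\frac{(w_j^{(i)})^2}{q_i(w^{(i)})}\cdot\frac{q_i(w^{(i)})}{g}\in E_j(q_i)\cdot B_h.$$
The vectors $w^{(i)}$ which vanish contribute nothing to $\fa'$. Hence $g^{-1}\fa'\subset B_{h+1}$, which completes the induction.
\end{proof}

\subsection{Dimension two}
We prove Theorem \ref{main} for $m=2$. Replacing $R$ by its normalization does not change $K$, so we assume that $R$ is normal. Take $b_1,b_2\in\fm$ as in Lemma \ref{twovals}, with $t=1$, and put
$$A=R[1/(b_1b_2)],\qquad f_1=b_2^2/b_1,\qquad f_2=b_1^2/b_2.$$
The ring $A$ is confined by Proposition \ref{localization}. The forms $q_{f_1}$ and $q_{f_2}$ have coefficients in $A$, and they are anisotropic over $K$ by Lemma \ref{aniso}.

A nonzero prime of $A$ comes from a height one prime $\fp$ of $R$ with $b_1b_2\notin\fp$. The normalization of $R/\fp$ is a henselian discrete valuation ring dominating $R/\fp$. Let $\nu$ be its valuation. Since $f_1f_2=b_1b_2\in\fm$, we have
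$$\nu(f_1)+\nu(f_2)>0$$
in $k(\fp)$. So $\nu(f_i)>0$ for some $i$. By Hensel's lemma, $z^2+z-f_i$ has a root $z\in k(\fp)$ with $\nu(z)>0$. Then $(z,1)$ is a zero of $q_{f_i}$, and it is nonsingular because $2z+1\neq 0$. Proposition \ref{criterion} now shows that $K$ is confined. \qed

\begin{Rmk}
Only binary forms were used. In dimension two the variety $Y$ can therefore be taken to be a product of projective lines.
\end{Rmk}

\subsection{Higher dimension}
We prove Theorem \ref{main} under the assumption \eqref{finite}. By Lemma \ref{descent}, we may replace $K$ by the extension in Proposition \ref{pfister}, and $R$ by its integral closure in that extension. Thus $R$ is normal, and anisotropic Pfister forms over $K$ have bounded dimension. Such forms exist by Lemmas \ref{twovals} and \ref{aniso}. Let $q$ be one of maximal dimension.

Since $R$ is excellent, its regular locus is open. We can therefore choose a nonzero $t\in R$ such that the ring $A=R[1/t]$ is regular, contains the coefficients of $q$, and contains the inverse of the determinant of the polar form of $q$. The ring $A$ is confined by Proposition \ref{localization}. It remains to verify condition (3) of Proposition \ref{criterion} for the single form $q$.

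Let $\fp$ be a nonzero prime of $A$, and suppose that $q$ is anisotropic over $k(\fp)$. The order function of the regular local ring $A_\fp$ defines a discrete valuation $\nu$ of $K$, whose residue field is purely transcendental over $k(\fp)$. The reduction of $q$ remains anisotropic over this field. Consequently
$$\nu(q(w))=2\min_j\nu(w_j)$$
for every nonzero vector $w$ over $K$. Choose $\pi\in K$ with $\nu(\pi)=1$. By parity of valuations, the Pfister form $q\perp(-\pi)q$ is anisotropic over $K$. This contradicts the choice of $q$.

Hence $q$ has a nontrivial zero over $k(\fp)$. This zero is nonsingular, since the polar form is nondegenerate modulo $\fp$. Proposition \ref{criterion} applies, and Theorem \ref{main} is proved. \qed

\section{Consequences and variants}

Except where we say otherwise, $R$ satisfies the hypotheses of Theorem \ref{main}.

\subsection{Images of projective morphisms}

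\begin{Cor}\label{line}
There are a projective $K$-rational variety $\Gamma$ and a morphism $p:\Gamma\to\PP^1$ with $p(\Gamma(K))=\Aff^1(K)$. In particular, {\em (CI)} fails over $K$.
\end{Cor}

\begin{proof}
Let $(Y,\varphi)$ be as in Theorem \ref{main}. Let $\Gamma\subset Y\times\PP^1$ be the closure of the graph of $\varphi$, and let $p$ be the second projection. The first projection is an isomorphism over the open set where $\varphi$ is regular, and this set contains $Y(K)$. Hence $p(\Gamma(K))=\varphi(Y(K))=K$. The point $\infty$ is not isolated in $\PP^1(K)$, because the $R$-adic topology is not discrete.
\end{proof}

If $R$ has dimension one, its normalization is an excellent henselian discrete valuation ring defining the same topology, and (CI) holds by \cite{Gr, MB2}. So for an excellent henselian local domain of positive dimension whose residue field satisfies \eqref{finite}, property (CI) holds if and only if the dimension is one.

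\begin{Thm}\label{dioph}
Let $g:Z\to S$ be a morphism of separated $K$-schemes of finite type. There is a projective morphism $f:X\to S$ such that
$$f(X(K))=g(Z(K)).$$
If $K$ has characteristic zero, $X$ can be chosen smooth over $K$, though possibly disconnected.
\end{Thm}

\begin{proof}
Replacing $Z$ by the disjoint union of the members of a finite affine cover, we may assume that $Z$ is closed in some $\Aff^n$. The graph of $g$ is closed in $\Aff^n\times S$. Let $\overline{Z}$ be its closure in $(\PP^1)^n\times S$, and put
$$X=\overline{Z}\times_{(\PP^1)^n}\Gamma^n,$$
with $\Gamma$ as in Corollary \ref{line}. This is a closed subscheme of $\Gamma^n\times S$, so it is projective over $S$. A point of $\overline{Z}(K)$ lifts to $X(K)$ exactly when it lies over $\Aff^n$, that is, when it belongs to the graph of $g$. This proves the first assertion.

In characteristic zero, every $K$-scheme $X$ of finite type receives a projective morphism from a smooth $K$-scheme which is surjective on $K$-points. To see this, take a projective resolution of $X_{\mathrm{red}}$ which is an isomorphism over the smooth locus, and treat the singular locus by induction on the dimension. The second assertion follows.
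\end{proof}

Taking $S=\PP^n$, we see that every diophantine subset of $K^n$ is the image of the rational points of a projective $K$-scheme.

\begin{Rmk}
As in \cite{Po}, there is a consequence for decision problems. Let $K$ have characteristic zero, and fix a finitely generated subfield $K_0$ over which $p:\Gamma\to\PP^1$ is defined. For $S=\Spec(K)$ and $Z$ defined over $K_0$, every step of the last proof can be carried out effectively over $K_0$. An algorithm deciding whether a smooth projective $K_0$-variety has a $K$-point would therefore yield one for all $K_0$-varieties.
\end{Rmk}

\subsection{Anisotropy is not an open condition}

\begin{Thm}\label{forms}
There is a polynomial $F(\tau,w)\in R[\tau][w_0,\dots,w_M]$, homogeneous of positive degree in $w$, such that the form $F(0,w)$ is anisotropic over $K$, while $F(\tau,w)$ is isotropic for every $\tau\in K^*$. In particular, $F(0,w)$ is congruent to an isotropic form modulo every nonzero ideal of $R$.
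\end{Thm}

\begin{proof}
Embed $Y$ in $\PP^M$. The subvariety $\Gamma\subset\PP^M\times\PP^1$ is then the zero set of bihomogeneous polynomials $G_1,\dots,G_l$. After multiplying them by monomials in $w$, we may assume that they have the same positive degree in $w$. There is an anisotropic form $N$ in $l$ variables over $K$: substitute an anisotropic binary form into itself repeatedly, using disjoint sets of variables, and set the surplus variables equal to zero.

Use coordinates on $\PP^1$ in which $[1:\tau]$ is the point $1/\tau$, and put
$$F(\tau,w)=c\,N\big(G_1(w;1,\tau),\dots,G_l(w;1,\tau)\big),$$
where $0\neq c\in R$ clears denominators. The zeros of $F(\tau,w)$ in $\PP^M(K)$ are the rational points of the fiber $p^{-1}(1/\tau)$. By Corollary \ref{line}, they exist if and only if $\tau\neq 0$. For the last assertion, take $\tau$ to be a nonzero element of the given ideal.
\end{proof}

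\begin{Rmk}
Theorem \ref{forms} is consistent with strong approximation. That theorem implies that every zero of $F(\tau,w)$ with coordinates in $R$ has large $\fm$-adic order when $\tau$ lies in a high power of $\fm$. Over a discrete valuation ring one could divide by a power of the uniformizer and reach a contradiction. When $m\geq 2$, the coordinates can vanish to high order without having a common factor.
\end{Rmk}

\subsection{Arbitrary residue fields}
If we ask only for congruences modulo powers of $\fm$, condition \eqref{finite} is unnecessary.

\begin{Prop}
Let $R$ be any excellent henselian local domain of dimension at least two. There is a form over $R$ which is anisotropic over $K$, and which is congruent to an isotropic form modulo $\fm^n$ for every $n$.
\end{Prop}

\begin{proof}
Fix a nonzero $t\in\fm$. By Proposition \ref{localization}, applied to the normalization of $R$, the set $\{t^{-n}:n\geq 0\}$ is confined. Apply the constructions of Corollary \ref{line} and Theorem \ref{forms} to a pair $(Y,\varphi)$ for this set. The resulting form $F(0,w)$ is anisotropic, and $F(t^n,w)$ is isotropic for all $n$.
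\end{proof}

\begin{Rmk}
We do not know whether \eqref{finite} can be removed from Theorem \ref{main} when $m\geq 3$. Nor do we know whether (CI) holds for projective morphisms which are also smooth; our construction gives no control over the singularities of the fiber $p^{-1}(\infty)$.
\end{Rmk}

\end{document}
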